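\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\EE}{\mathsf E}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title[Hydrodynamic Limit of $N$-Player Games]{Hydrodynamic Limit and Turnpike Estimates for Strongly Interacting $N$-Player Differential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint large-population and long-horizon limit of open-loop Nash equilibria for stochastic differential games on an $n$-dimensional lattice, where each player interacts with finitely many neighbors at a strength of order one. The running costs are displacement monotone and depend only on controls and relative positions. There is no confinement, and no potential structure is assumed. For every mean velocity and tilt, the infinite game has exactly one stationary equilibrium. In the presence of noise, its fluctuations are bounded if and only if $n\ge2$. On horizons proportional to the diameter of the network, the $N$-player equilibrium converges at an algebraic rate to the solution of a quasilinear system that is elliptic in space and time, and whose flux is computed from the stationary equilibria. Locally, the equilibrium follows the stationary equilibrium selected by this solution. For $n\ge2$, the squared error per player, integrated over the whole horizon, is bounded uniformly in $N$, and this order is optimal. The convergence extends, without a rate, to heterogeneous players with stationary ergodic types.
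\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the limit of a class of $N$-player stochastic differential games when the population and the horizon grow together, while every interaction keeps its strength. The limit is a partial differential equation, and an average-cost game supplies its coefficients.

\subsection{Overview}
We place $N=M^n$ players on the discrete torus $\Lambda_M=(\Z/M\Z)^n$. Player $i$ has the state $dX^i_t=\alpha^i_t\,dt+\sqrt2\sigma\,dW^i_t$ in $\R^d$, and chooses the open-loop control $\alpha^i$ to minimize
\begin{equation}\label{cost}
J^i(\alpha)=\Ex\Big[\int_0^T\big(L(\alpha^i_t)+F^i(X_t)\big)dt+G^i(X_T)\Big].
\end{equation}
The cost $F^i$ depends on the positions of the neighbors of $i$ relative to $X^i$, as in a flock, a platoon or a formation.

Cohen and Zitridis \cite{CZ} prove that displacement monotone $N$-player games have an exponential turnpike: away from the ends of the time interval, the equilibrium is close to an equilibrium of an average-cost game. Their constants can be uniform in $N$, although the interaction is neither weak nor of mean field type. This suggests looking for a macroscopic theory of such games.

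Their Lagrangians are strongly convex in the state. This confinement holds each player near a fixed location and makes disturbances die out in a time of order one. Collective motion on large scales requires removing it, and the uniform exponential turnpike is then lost. Already for quadratic costs, the slowest nonconstant Fourier mode relaxes at a rate of order $1/M$. The two limits therefore interact on horizons $T=\tau M$, which is the regime studied here.

\subsection{Background and related work}
Mean field games \cite{LL} describe populations in which each single interaction vanishes. Their derivation from $N$-player games is treated in \cite{CDLL}, and in \cite{Car} for local couplings, where each player still interacts with a diverging number of others. For long-time behavior we refer to \cite{CLLP} and, under displacement monotonicity, to \cite{CM}. The large-population and long-time limits are combined in \cite{Red} for linear-quadratic Nash systems and in \cite{TZ} for ergodic open-loop mean field games.

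On graphs of bounded degree, Lacker and Soret \cite{LS} solve a linear-quadratic game. Neuman and Tuschmann \cite{NT} study limits of games on large sparse graphs, and Cirant and Redaelli \cite{CR} bound the influence of distant players under strong convexity in the state. To our knowledge, no hydrodynamic equation has been derived for nonlinear stochastic games with interactions of order one.

Our model for such a result is the theorem of Funaki and Spohn \cite{FS}. For the Langevin dynamics of gradient interfaces, they classify the stationary states by their tilt and derive a parabolic limit. Cardaliaguet, Dirr and Souganidis \cite{CDS} and Armstrong and Dario \cite{AD} treat this limit as a homogenization problem, and we adopt their point of view. Those dynamics run forward in time, whereas a Nash equilibrium solves a forward--backward problem with an information constraint.

If the game has a potential, $L(a)=|a|^2/2$ and $\sigma=I_d$, the Hopf--Cole transform relates the equilibrium to a gradient Gibbs measure in dimension $n+1$. The threshold $n=2$ found below is then the one suggested by the theory of anharmonic lattices \cite{BLL}. No such representation is available in our generality.

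\subsection{Description of the main results}
We first solve the average-cost game on $\Z^n$. For each slope $P$, which records a mean velocity and a mean spatial tilt, there is exactly one stationary equilibrium $\Xi_P$ (Theorem~\ref{thm:erg}). It determines an ergodic constant $\lambda(P)$ and a strongly monotone effective flux $\bar A(P)$.

We then show that this equilibrium stays within bounded mean-square distance of a rigid formation when $n\ge2$, and that it never does so when $n=1$ and $\sigma\neq0$ (Theorem~\ref{thm:coh}). By comparison, agents who follow a linear local consensus rule need $n\ge3$ \cite{BJMP}.

Our main result, Theorem~\ref{thm:main}, states that $X^i_t/M$ is close to $u(t/M,i/M)$, where
\[
\operatorname{div}_{t,y}\bar A(D_{t,y}u)=0\qquad\text{in }(0,\tau)\times\T^n.
\]
It also describes the equilibrium at the scale of single players. Let $\D X$ collect the controls and the relative positions of neighbors, and let $P^i_t$ be a local average of $Du$ at $(t/M,i/M)$. For $n\ge2$,
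\begin{equation}\label{intro}
\frac1N\sum_{i\in\Lambda_M}\Ex\int_0^T\big|\D X(t,i)-\Xi_{P^i_t}(t,i)\big|^2dt\le C,
\end{equation}
with $C$ independent of $N$, although $T=\tau M\to\infty$. The turnpike thus varies in space and time, and the macroscopic equation selects it. We also obtain the leading term of the players' costs. Theorem~\ref{thm:het} covers heterogeneous players.

\subsection{Proof techniques}
We write the Nash conditions as a monotone equation in divergence form on $\R\times\Z^n$, in which both the solution and the test functions are adapted. The underlying monotonicity computation goes back to \cite{HP}. As in \cite{CZ,CDS}, we subtract an Ornstein--Uhlenbeck process.

The main difficulty is to bound fluctuations. In quantitative homogenization one adds a mass $\mu^2$ and applies a Poincar\'e inequality to the whole random input \cite{GO,FN}. Here a translation of the noise also changes the players' forecasts, so the energy estimate does not directly control its effect. We instead reveal the noise in chronological order. Each new increment then acts as a change of initial condition for the remaining game.

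A direct energy estimate for this change gives a variance bound that loses a factor $\mu^{-1}$, the memory of the confined game. Hardy's inequality in time shows that initial conditions are forgotten at a polynomial rate, uniformly in $\mu$, and this reduces the loss to $\mu^{\gamma-1}$ for some $\gamma>0$. We use the resulting bound only to compare the masses $\mu$ and $\mu/2$. The gain $\gamma$ makes these differences summable in the critical dimension $n=2$.

Finally, we use a two-scale expansion with piecewise constant slopes, as in \cite{FN,AD}. The flux is not divergence free pathwise, so we do not use the usual skew-symmetric flux corrector. Lemma~\ref{lem:flux} takes its place.

\subsection{Organization of the paper}
Section~\ref{s2} sets up the games, and Section~\ref{s3} contains the assumptions and theorems. The weak formulation is developed in Section~\ref{s4}. Section~\ref{s5} treats stationary equilibria and Section~\ref{s6} the hydrodynamic limit. Two deterministic lemmas are proved in Appendix~\ref{app}.

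\section{Model formulation and notation}\label{s2}

\subsection{Setup of the problem}
Fix $n,d\ge1$ and a possibly degenerate matrix $\sigma\in\R^{d\times d}$. We write $z=(t,i)$ for points of $\GG=\R\times\Z^n$. Integrals over $\GG$ use Lebesgue measure times counting measure.

The probability space carries a filtration $(\F_t)_{t\in\R}$ satisfying the usual conditions, and independent two-sided $d$-dimensional Brownian motions $(W^i)_{i\in\Z^n}$. Their increments before $t$ are $\F_t$-measurable, and their increments after $t$ are independent of $\F_t$. It also carries an ergodic measure-preserving action $(\mathsf T_z)_{z\in\GG}$, strongly continuous on $L^2$, which shifts the increments and the filtration. The canonical Wiener space is an example. A field $\zeta$ is \emph{stationary} if $\zeta(0)\in L^2$ and $\zeta(z)=\zeta(0)\circ\mathsf T_z$.

The players interact in groups. Fix a finite set $S\subset\Z^n$ containing $0,e_1,\dots,e_n$, and put $S'=S\setminus\{0\}$ and $\EE=(\R^d)^S$. In the group $j+S$, the member $j+k$ pays $f^k(x^{j+S})$, where $f^k\colon\EE\to\R$ and $x^{j+S}=(x^{j+l})_{l\in S}$. Thus
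\[
F^i(x)=\sum_{k\in S}f^k(x^{i-k+S}).
\]

A \emph{path} on a closed time interval is a family of continuous adapted processes $X^i_t=X(t,i)$, indexed by $\Z^n$ or $\Lambda_M$, such that $dX^i_t=\alpha^i_tdt+\sqrt2\sigma dW^i_t$. We require that $X^i_t\in L^2$ and that $\alpha^i$ be progressively measurable and square integrable on bounded intervals. We set
\[
\D X=(\D_kX)_{k\in S}\in\EE,\qquad \D_0X(t,i)=\alpha^i_t,\qquad \D_kX(t,i)=X^{i+k}_t-X^i_t\quad(k\in S').
\]
A \emph{perturbation} is defined in the same way with $\sigma$ replaced by $0$, so that $\D_0=\partial_t$. The difference of two paths is a perturbation. A \emph{test function} is a perturbation that vanishes outside a deterministic compact set and at the initial time, if there is one.

\begin{definition}[The $N$-player game]
Identify $\Lambda_M$ with $\{0,\dots,M-1\}^n$. Given $\tau>0$ and functions $u_0,g$, set
\[
T=\tau M,\qquad X^i_0=Mu_0(i/M),\qquad G^i(x)=Mg(i/M,x^i/M).
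\]
A path on $\GG_M=[0,T]\times\Lambda_M$ with this initial state is an {\rm open-loop Nash equilibrium} if no player $i$ can decrease \eqref{cost} by changing $\alpha^i$ while the other control processes are kept fixed.
\end{definition}

We always take $M$ so large that $T\ge1$ and the members of each group are distinct.

For a matrix $P=(P_0,P')\in\R^{d\times(1+n)}$, let $\iota P=(P_0,(P'k)_{k\in S'})\in\EE$. This is $\D$ applied to $z\mapsto Pz$. Under the assumptions below, the running costs depend on a path only through $\D X$.

\begin{definition}[Stationary equilibrium]
A {\rm stationary profile} is a stationary field $\Xi$ that, on each half-line $[s,\infty)$, equals $\D X$ for some path $X$ indexed by $\Z^n$. Its {\rm slope} is the matrix $P$ such that $\Ex\Xi=\iota P$. It is a {\rm stationary equilibrium} if, for every $s$, every $i$ and every test function $\psi$ supported on the site $i$,
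\[
\Ex\int_s^\infty\Delta^i_t(\psi)\,dt\ge0,\qquad \Delta^i_t(\psi):=L(\alpha^i_t+\partial_t\psi^i_t)+F^i(X_t+\psi_t)-L(\alpha^i_t)-F^i(X_t).
\]
\end{definition}

The slope exists because $\Ex[X^{i+k}_t-X^i_t]$ is additive in $k$.

\subsection{Notation}
Constants $c,C>0$ depend only on $n,d,S,\sigma,\tau$ and the data in (A1)--(A3). They never depend on $M$, on the slope $P$, or on the mass $\mu$ introduced below. For a deterministic scalar function $\eta$ and a perturbation $\psi$,
\begin{equation}\label{prod}
\D(\eta\psi)=\eta\,\D\psi+[\eta,\psi],\qquad [\eta,\psi]_k(t,i):=\D_k\eta(t,i)\,\psi(t,i+k),\quad k\in S.
\end{equation}
We use the stationary path $R^i_t=\sqrt2\sigma\int_{-\infty}^te^{-(t-s)}dW^i_s$, for which $\D_0R=-R$.

For a stationary field $\zeta$, let $m_\zeta$ be the spectral measure of $\zeta-\Ex\zeta$, summed over components. It is a measure in $\theta=(\theta_0,\theta')\in\R\times[-\pi,\pi)^n$ with total mass $\Var\zeta$, and $m_{\zeta+\zeta'}\le2m_\zeta+2m_{\zeta'}$. The symbol of $\D^*\D$ is $\theta_0^2+\sum_{k\in S'}|e^{\mathrm i\theta'\cdot k}-1|^2$, which is comparable to $|\theta|^2$. We define the seminorm
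\[
\|\zeta\|_{-1,\mu}^2=\int\frac{m_\zeta(d\theta)}{\mu^2+|\theta|^2}.
\]
If $\Ex\zeta=0$ and $\psi$ is a stationary perturbation, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
|\Ex[\zeta\cdot\psi]|\le C\|\zeta\|_{-1,\mu}\,\Ex\big[|\D\psi|^2+\mu^2|\psi|^2\big]^{1/2}.
\end{equation}

\section{Assumptions and Main Results}\label{s3}

\subsection{Assumptions}\

\textbf{(A1).} The function $L\colon\R^d\to\R$ is strongly convex and has a Lipschitz gradient.

\smallskip
\textbf{(A2).} Each $f^k$ has a Lipschitz gradient and is unchanged when the same vector is added to all its arguments. Moreover $\sum_kD_{x^k}f^k(0)=0$ and, for some $c_0>0$ and all $x,h\in\EE$,
\begin{equation}\label{mon}
\sum_{k\in S}\big(D_{x^k}f^k(x+h)-D_{x^k}f^k(x)\big)\cdot h^k\ge c_0\sum_{k\in S'}|h^k-h^0|^2.
\end{equation}

\textbf{(A3).} We have $u_0\in C^2(\T^n;\R^d)$, where $\T^n=\R^n/\Z^n$. The function $g(y,x)$ is continuous on $\T^n\times\R^d$, convex and differentiable in $x$, and $D_xg$ is Lipschitz in $(y,x)$.

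\smallskip
Condition \eqref{mon} is displacement monotonicity of the game played by one group, strict up to translations. Take $x=0$ and add an arbitrary vector to all the $h^k$. The right side is unchanged and the left side is affine in this vector, so $\sum_kD_{x^k}f^k(h)=0$ for all $h$. For $\xi=(\xi_0,\xi')\in\EE$, define
\[
A_0(\xi)=DL(\xi_0),\qquad A_k(\xi)=D_{x^k}f^k(0,\xi')\quad(k\in S').
\]
Then $A\colon\EE\to\EE$ is Lipschitz and strongly monotone. For a path $X$ and a perturbation $\psi$ supported on finitely many sites, summing group by group gives
\begin{equation}\label{flux}
\sum_i\big(DL(\alpha^i)\cdot\partial_t\psi^i+D_{x^i}F^i(X)\cdot\psi^i\big)=\sum_iA(\D X)\cdot\D\psi.
\end{equation}

\subsubsection{Examples} Let $S=\{0,e_1,\dots,e_n\}$.

(1) (Reciprocal interactions). Take $f^{e_m}(x)=U(x^{e_m}-x^0)$ and $f^0=\sum_mf^{e_m}$, where $U$ is strongly convex with a Lipschitz gradient.

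(2) (Cyclic pursuit). For $n=2$, take
\[
f^0=\tfrac12|x^0-x^{e_1}|^2,\qquad f^{e_1}=\tfrac12|x^{e_1}-x^{e_2}|^2,\qquad f^{e_2}=\tfrac12|x^{e_2}-x^0|^2.
\]
Each player follows three neighbors, none of whom follows that player. Since (A2) is stable under sums, adding (1) and (2) gives nonlinear games without a potential.

\subsection{Main results}

\subsubsection{The average-cost game}
\begin{theorem}[Stationary equilibria]\label{thm:erg}
Assume {\rm(A1)--(A2)}. For every $P$ there is exactly one stationary equilibrium $\Xi_P$ with slope $P$. The map $P\mapsto\Xi_P(0)\in L^2$ is Lipschitz, and
\[
\bar A(P):=\iota^\top\Ex[A(\Xi_P)]
\]
is Lipschitz and strongly monotone. Moreover, $\Xi_P$ is a strong average-cost equilibrium, in the sense that
\[
\liminf_{r\to\infty}\frac1r\,\Ex\int_0^r\Delta^i_t(\psi)\,dt\ge0
\]
for every perturbation $\psi$ supported on the site $i$ with $\psi_0=0$ and $\sup_{r\ge1}\frac1r\Ex\int_0^r(|\psi^i_t|^2+|\partial_t\psi^i_t|^2)dt<\infty$.
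\end{theorem}

The last notion is the analogue of the one in \cite{CZ}. We denote by $\lambda(P)=\Ex[L(\alpha^i_t)+F^i(X_t)]$ the ergodic constant of $\Xi_P$.

\begin{theorem}[Cohesion]\label{thm:coh}
Assume {\rm(A1)--(A2)}, and let $X$ be a path with $\D X=\Xi_P$.
\begin{enumerate}
\item[(i)] If $n\ge2$, there is a stationary field $\chi_P$ with $\Ex|\chi_P|^2\le C$ such that
\[
X(z)-X(z')=P(z-z')+\chi_P(z)-\chi_P(z').
\]
\item[(ii)] If $n=1$ and $\sigma\ne0$, there is $\gamma>0$ such that, for all $m\ge2$,
\[
c\log m\le\frac1m\sum_{i=1}^m\Var(X^i_t-X^0_t)\le Cm^{1-\gamma}.
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:erg} and~\ref{thm:coh} are proved in Subsections~\ref{s51} and~\ref{s54}.

\subsubsection{The hydrodynamic limit}
Write $\bar A_0$ for the time column of $\bar A$. The macroscopic problem is
\begin{equation}\label{pde}
\begin{cases}
\operatorname{div}_{t,y}\bar A(Du)=0&\text{in }(0,\tau)\times\T^n,\\
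u=u_0&\text{at }t=0,\\
\bar A_0(Du)+D_xg(y,u)=0&\text{at }t=\tau.
\end{cases}
\end{equation}
By Lemma~\ref{lem:H2} it has a unique weak solution, which belongs to $H^2$. Let $\tilde u(t,y)=Mu(t/M,y/M)$. We denote by $\bar u^i_t$ and $P^i_t=P(t,i)$ the averages of $\tilde u(t,\cdot)$ and $D\tilde u(t,\cdot)$ over $i+[0,1)^n$. Set
\[
\e_M=M^{-1}\quad\text{if }n\ge2,\qquad \e_M=M^{-2/3}\quad\text{if }n=1.
\]

\begin{theorem}[Turnpike estimate and hydrodynamic limit]\label{thm:main}
Assume {\rm(A1)--(A3)}. The $N$-player game has a unique open-loop Nash equilibrium $X$, and
\begin{gather}
\frac1{NT}\sum_i\Ex\int_0^T\big|\D X(t,i)-\Xi_{P^i_t}(t,i)\big|^2dt\le C\e_M,\label{m1}\\
\sup_{0\le t\le T}\frac1N\sum_i\Ex\Big|\frac{X^i_t-\bar u^i_t}{M}\Big|^2\le C\e_M,\label{m2}\\
\frac1{NT}\sum_i\Big|J^i(\alpha)-\int_0^T\lambda(P^i_t)\,dt-G^i(\bar u_T)\Big|\le C\e_M^{1/2}.\label{m3}
\end{gather}
\end{theorem}

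Theorem~\ref{thm:main} is proved in Subsection~\ref{s62}. For $n\ge2$, estimate \eqref{m1} is \eqref{intro}.

\begin{remark}[Optimality]
For $n\ge2$ and $\sigma\neq0$, the order in \eqref{m1} cannot be improved, whatever the running costs. Take $u_0=0$ and $g=0$. Then $P^i_t$ is the constant $P=(v,0)$ with $\bar A_0(v,0)=0$. By \eqref{intro}, $\frac1N\sum_i\Ex\int_0^1|\alpha^i_t|^2dt\le C$, so $\frac1N\sum_i\Ex|\D_{e_1}X(t,i)|^2\le Ct$ for $t\le1$. The $e_1$-component of $\Xi_P$ is stationary and has nonzero quadratic variation, so its second moment is a positive constant. Hence the left side of \eqref{intro} is at least $c$. We do not claim that the other rates are optimal.
\end{remark}

\begin{remark}[The noise survives in the limit]
In Example~(1), let $n=d=1$, $L(a)=a^2/2$ and $\sigma\ne0$. The equation in \eqref{pde} becomes $u_{tt}+\bar a(u_y)_y=0$, where $\bar a(p)=\Ex U'(p+\eta_p)$. The variable $\eta_p$ is centered, nondegenerate and bounded in $L^2$ uniformly in $p$. If $U'$ is strictly convex, then $\bar a-U'$ is positive and tends to $0$ at infinity. The limit therefore differs from that of the noiseless game.

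Where $u$ is smooth and $u_y>0$, this equation is the Lagrangian form of the first-order mean field game $-\varphi_t+\frac12\varphi_x^2=\mathsf f(m)$, $m_t-(m\varphi_x)_x=0$. Here $m=1/u_y$ and $\mathsf f'(m)=m^{-3}\bar a'(1/m)$.
\end{remark}

\subsubsection{Heterogeneous players}
Now let player $i$ have the Lagrangian $L^i$, and let the group $j+S$ have the costs $f^{k,j}$. We assume that these types form a stationary field, constant in time and measurable with respect to $\bigcap_t\F_t$. We also assume that they satisfy (A1)--(A2) with deterministic constants, and that their values and gradients at the origin are uniformly bounded. This covers i.i.d.\ types and randomly shifted periodic types.

\begin{theorem}\label{thm:het}
In this setting Theorem~\ref{thm:erg} remains true. Under {\rm(A3)}, the $N$-player game has a unique equilibrium, and
\[
\lim_{M\to\infty}\frac1{NT}\sum_i\Ex\int_0^T\Big(\big|\D X(t,i)-\Xi_{P^i_t}(t,i)\big|^2+\Big|\frac{X^i_t-\bar u^i_t}M\Big|^2\Big)dt=0.
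\]
\end{theorem}

Theorem~\ref{thm:het} is proved in Subsection~\ref{s63}.

\section{Weak formulation: well-posedness and estimates}\label{s4}

We repeatedly use Zarantonello's theorem: a Lipschitz and strongly monotone map of a real Hilbert space into itself is a bijection \cite[Theorem 25.B]{Zei}.

\begin{proposition}[Equilibrium characterization]\label{prop:weak}
A path on $\GG_M$ with the prescribed initial state is a Nash equilibrium if and only if, for all perturbations $\psi$ with $\psi_0=0$,
\begin{equation}\label{weakN}
\mathcal R(X;\psi):=\Ex\int_{\GG_M}A(\D X)\cdot\D\psi+\Ex\sum_iD_xg(i/M,X^i_T/M)\cdot\psi^i_T=0.
\end{equation}
There is exactly one such path. A stationary profile $\Xi$ is an equilibrium if and only if
\begin{equation}\label{weakS}
\Ex\int_\GG A(\Xi)\cdot\D\psi=0\qquad\text{for all test functions }\psi.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mon}, $f^k$ is convex in $x^k$. Each cost is therefore convex and G\^ateaux differentiable in the player's own control, so optimality is equivalent to the vanishing of its derivative. By \eqref{flux}, this is \eqref{weakN} or \eqref{weakS} for $\psi$ supported on one site. General $\psi$ follow by linearity.

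The perturbations on $\GG_M$ with $\psi_0=0$ form a Hilbert space with squared norm $\Ex\int|\D\psi|^2$. For every path $V$, the monotonicity of $A$ and $D_xg$ gives
\begin{equation}\label{coerc}
\mathcal R(V+\psi;\psi)-\mathcal R(V;\psi)\ge c\,\Ex\int_{\GG_M}|\D\psi|^2.
\end{equation}
Since $\phi\mapsto\mathcal R(V+\phi;\cdot)$ is also Lipschitz, Zarantonello's theorem gives existence and uniqueness.
\end{proof}

\begin{remark}[Choice of filtration]\label{rem:filt}
Let $\mathcal G_t$ be generated by the increments of a subfamily of the $W^i$ between a time $s\ge-\infty$ and $t$. If $\psi$ is a perturbation, then $\Ex[\psi_t\mid\mathcal G_\infty]$ is a $\mathcal G$-adapted perturbation, and this conditional expectation commutes with $\D$. A solution of one of our weak equations for the filtration $\mathcal G$ is therefore a solution for $\F$. In particular, the $N$-player equilibrium is unchanged if the players observe only the $N$ noises of their game.
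\end{remark}

Let $\mu\in(0,1]$, and let $I$ be $\R$ or $[s,\infty)$. Put $\mathfrak h=0$ in the first case and $\mathfrak h(t)=(1+t-s)^{-1}$ in the second. Given $\gamma\in(0,\frac12]$, we call a deterministic weight $w>0$ on $I\times\Z^n$ \emph{admissible} if it is locally Lipschitz in $t$ and
\[
|\partial_tw|\le\gamma(\mu+\mathfrak h)w,\qquad|\D_kw|\le\gamma\mu w\quad(k\in S').
\]
Set $\|X\|_w^2=\Ex\int w(|\D X|^2+\mu^2|X|^2)$. Let $\mathcal H_w$ be the Hilbert space of perturbations with finite norm, which vanish at $s$ if $I=[s,\infty)$. Multiplication by cutoff functions shows that test functions are dense in $\mathcal H_w$.

\begin{lemma}\label{lem:w}
There is $\gamma\in(0,\frac12]$, independent of $\mu$, with the following property. Let $w$ be admissible. Let $\zeta(z)$ and $\mathcal B(z,\xi)$ be progressively measurable, with $\mathcal B$ Lipschitz and strongly monotone in $\xi\in\EE$ with the constants of $A$. If $K:=\Ex\int w(|\mathcal B(z,0)|^2+|\zeta|^2)$ is finite, there is a unique $\phi\in\mathcal H_w$ such that
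\[
\Ex\int\mathcal B(z,\D\phi)\cdot\D\psi+\mu(\mu\phi+\zeta)\cdot\psi=0
\]
for all test functions $\psi$. Moreover, $\|\phi\|_w^2\le CK$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\Omega\times I\times\Z^n)$. Let $\psi$ be a test function and $v=\sqrt w\,\psi$. If $I=[s,\infty)$, then $v_s=0$, and Hardy's inequality in $t$ gives
\[
\|\mathfrak hv\|\le2\|\partial_tv\|\le2\|\sqrt w\,\partial_t\psi\|+\gamma\mu\|v\|+\gamma\|\mathfrak hv\|.
\]
Hence $\|\mathfrak hv\|\le5\|\psi\|_w$, which is trivial if $I=\R$. Since also $w(t,i)\le2w(t,i+k)$, we obtain
\[
\|w^{-1/2}[w,\psi]\|\le C\gamma\|\psi\|_w,
\]
with $C$ independent of $\gamma$. This extends to $\mathcal H_w$ by density. Therefore
\[
\langle\mathcal T\phi,\psi\rangle=\Ex\int\mathcal B(z,\D\phi)\cdot\big(w\D\psi+[w,\psi]\big)+\mu(\mu\phi+\zeta)\cdot w\psi
\]
defines a Lipschitz map on $\mathcal H_w$. It satisfies $\|\mathcal T0\|_w^2\le CK$ and
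\[
\langle\mathcal T\phi-\mathcal T\phi',\phi-\phi'\rangle\ge(c-C\gamma)\|\phi-\phi'\|_w^2.
\]
For small $\gamma$ it has a unique zero, which obeys the stated bound. By \eqref{prod}, and because $\psi\mapsto w\psi$ is a bijection of the test functions, $\mathcal T\phi=0$ is the stated equation.
\end{proof}

We fix this $\gamma$ from now on. Let $w_0(t,i)=e^{-\gamma'\mu(|t|+|i|)}$, where $\gamma'>0$ is independent of $\mu$ and so small that $w_0$ is admissible. Put $|x|_*^2=\sum_iw_0(0,i)|x^i|^2$. The \emph{confined game} with slope $P$ is the problem of finding a path $X$ with $\|X\|_{w_0}<\infty$ such that
\begin{equation}\label{conf}
\Ex\int A(\iota P+\D X)\cdot\D\psi+\mu^2X\cdot\psi=0\qquad\text{for all test functions }\psi.
\end{equation}

\begin{proposition}[The confined game]\label{prop:conf}\
\begin{enumerate}
\item[(i)] On $\R$, problem \eqref{conf} has a unique solution $X^\mu_P$. The fields $X^\mu_P$ and $\D X^\mu_P$ are stationary and centered, and $\Ex[|\D X^\mu_P|^2+\mu^2|X^\mu_P|^2]\le C$. With $q^\mu_P=A(\iota P+\D X^\mu_P)$,
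\begin{equation}\label{stat}
\Ex\big[q^\mu_P\cdot\D\psi+\mu^2X^\mu_P\cdot\psi\big]=0\qquad\text{for all stationary perturbations }\psi.
\end{equation}
\item[(ii)] On $[s,\infty)$, it has a unique solution $X^{s,\xi}$ for each $\F_s$-measurable initial state $\xi$ with $\Ex|\xi|_*^2<\infty$. If $w\ge w_0$ is admissible and $H$ is a perturbation with $H_s=\xi'-\xi$, then
\begin{equation}\label{stab}
\|X^{s,\xi'}-X^{s,\xi}\|_w\le C\|H\|_w.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=R$ in case (i) and $Y_t=R_t+e^{-(t-s)}(\xi-R_s)$ in case (ii). Write $X=Y+\phi$. Since $\int\D\psi=0$ for test functions, existence and uniqueness follow from Lemma~\ref{lem:w} with
\[
w=w_0,\qquad \mathcal B(z,\cdot)=A(\iota P+\D Y(z)+\cdot)-A(\iota P),\qquad\zeta=\mu Y.
\]

In case (i), the condition $\|X\|_{w_0}<\infty$ is invariant under shifts, so uniqueness implies stationarity. In particular $\Ex\,\D X=0$. The moment bound follows on dividing $\|X\|_{w_0}^2\le C\int w_0$ by $\int w_0$. To get \eqref{stat}, test with $\eta(z/r)\psi(z)$ for a cutoff function $\eta$, divide by $r^{n+1}$ and let $r\to\infty$. Constant $\psi$ then give $\Ex X=0$.

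For \eqref{stab}, let $X=X^{s,\xi}$ and apply Lemma~\ref{lem:w} with the weight $w$, $\zeta=\mu H$ and
\[
\mathcal B(z,\cdot)=A(\iota P+\D X+\D H+\cdot)-A(\iota P+\D X).
\]
We obtain $\phi$ with $\|\phi\|_w\le C\|H\|_w$ such that $X+H+\phi$ solves \eqref{conf} from $\xi'$. By uniqueness, this path is $X^{s,\xi'}$.
\end{proof}

Take $w=(1+t-s)^\gamma e^{\gamma\mu(t-s)}$ and $H_t=(1-(t-s))_+h$, where $h$ is deterministic and finitely supported. Then $\phi=X^{s,x+h}-X^{s,x}$ satisfies
\begin{equation}\label{poly}
\Ex\int_{t>s}(1+t-s)^\gamma e^{\gamma\mu(t-s)}\big(|\D\phi|^2+\mu^2|\phi|^2\big)\le C\sum_i|h^i|^2.
\end{equation}
This is a polynomial turnpike estimate that persists as $\mu\to0$.

\section{Stationary equilibria and their fluctuations}\label{s5}

\subsection{Proof of Theorem~\ref{thm:erg}}\label{s51}
\emph{Step 1: Existence.} Let $\mathcal P$ be the closure in $L^2(\Omega;\EE)$ of the fields $\D\psi$, where $\psi$ is a stationary perturbation. Its elements are centered. By Zarantonello's theorem, there is a unique $\Xi_P\in\iota P+\D R+\mathcal P$ such that
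\begin{equation}\label{cell}
\Ex[A(\Xi_P)\cdot\zeta]=0\qquad\text{for all }\zeta\in\mathcal P.
\end{equation}
Given $\delta>0$, choose a stationary perturbation $\psi$ with $\Ex|\iota P+\D R+\D\psi-\Xi_P|^2\le\delta$. Test \eqref{stat} and \eqref{cell} with $X^\mu_P-R-\psi$ and subtract. Monotonicity and Young's inequality give
\[
\Ex|\iota P+\D X^\mu_P-\Xi_P|^2+\mu^2\Ex|X^\mu_P|^2\le C\delta+C\mu^2\Ex|R+\psi|^2.
\]
Consequently
\begin{equation}\label{lim}
\iota P+\D X^\mu_P\to\Xi_P\quad\text{and}\quad\mu X^\mu_P\to0\qquad\text{in }L^2,\text{ as }\mu\to0.
\end{equation}
In particular $\Ex|\Xi_P-\iota P|^2\le C$. On $[s,\infty)$, the paths $P(t-s,i)+X^\mu_P(t,i)-X^\mu_P(s,0)$ converge to a path $X$ with $\D X=\Xi_P$. Passing to the limit in \eqref{conf} gives \eqref{weakS}.

\smallskip
\emph{Step 2: Uniqueness.} Let $\Xi$ be a stationary equilibrium with slope $P$. The cutoff argument used for \eqref{stat} shows that $\Xi$ satisfies \eqref{cell}. It remains to prove that $\zeta=\Xi-\Xi_P$ belongs to $\mathcal P$.

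On every half-line, $\zeta=\D\phi$ for a perturbation $\phi$ whose increments are determined by $\zeta$. Let $Q_r=(0,r)\times\{1,\dots,r\}^n$ and
\[
\psi_r(z)=r^{-n-1}\int_{Q_r}\big(\phi(z)-\phi(z-z')\big)dz'.
\]
This field depends only on $\zeta$ and is stationary. It is adapted because the average is over the past. Moreover,
\[
\D\psi_r(z)=\zeta(z)-r^{-n-1}\int_{Q_r}\zeta(z-z')\,dz'.
\]
Since $\Ex\zeta=0$, the mean ergodic theorem gives $\D\psi_r\to\zeta$.

\smallskip
\emph{Step 3: The effective flux.} For two slopes $P$ and $\tilde P$, the field $\Xi_P-\Xi_{\tilde P}-\iota(P-\tilde P)$ lies in $\mathcal P$. By \eqref{cell},
\[
\big(\bar A(P)-\bar A(\tilde P)\big)\cdot(P-\tilde P)=\Ex\big[(A(\Xi_P)-A(\Xi_{\tilde P}))\cdot(\Xi_P-\Xi_{\tilde P})\big]\ge c\,\Ex|\Xi_P-\Xi_{\tilde P}|^2.
\]
By Jensen's inequality, the right side is at least $c|P-\tilde P|^2$. The left side is at most $C\|\Xi_P-\Xi_{\tilde P}\|_{L^2}|P-\tilde P|$. This proves the monotonicity and both Lipschitz bounds.

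\smallskip
\emph{Step 4: Average costs.} Let $\eta(t)$ equal $1$ on $[0,r]$, decrease linearly on $[r,r+1]$ and vanish afterwards. By convexity, \eqref{flux} and \eqref{weakS},
\[
\Ex\int_0^r\Delta^i_t(\psi)\,dt\ge\Ex\int_{0<t<r}A(\Xi_P)\cdot\D\psi=-\Ex\int_{r<t<r+1}A(\Xi_P)\cdot\D(\eta\psi).
\]
The last integral involves a fixed finite set of sites. It is $O(\sqrt r)$ by the Cauchy--Schwarz inequality.\qed

\subsection{A variance estimate}

\begin{proposition}\label{prop:var}
Let $X=X^\mu_P$. Let $\Phi\colon\EE\times\R^d\to\R$ be $1$-Lipschitz, and let $\rho\colon\GG\to\R$ be bounded with compact support. Then $\Gamma=\int\rho\,\Phi(\D X,\mu X)$ satisfies
\[
\Var\Gamma\le C\mu^{\gamma-1}\int\rho^2.
\]
\end{proposition}

\begin{proof}
By Remark~\ref{rem:filt}, we may assume that $\F_t$ is generated by the Brownian increments before $t$. Then $\bigcap_t\F_t$ is trivial.

\smallskip
\emph{Step 1: Markov property.} For deterministic $x$ with $|x|_*<\infty$, define
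\[
\Psi_s(x)=\Ex\int_{t>s}\rho\,\Phi(\D X^{s,x},\mu X^{s,x}).
\]
By \eqref{stab} with $w=w_0$, this function is Lipschitz for $|\cdot|_*$, uniformly in $s$. By Remark~\ref{rem:filt}, $X^{s,x}$ is independent of $\F_s$.

If $\xi=\sum_m\mathbf 1_{E_m}x_m$ for a finite partition into sets $E_m\in\F_s$, uniqueness gives $X^{s,\xi}=\sum_m\mathbf 1_{E_m}X^{s,x_m}$. The restriction of $X$ to $[s,\infty)$ is $X^{s,X_s}$. Approximating $X_s$ by such $\xi$ and using \eqref{stab}, we find
\[
\Ex[\Gamma\mid\F_s]=\int_{t<s}\rho\,\Phi(\D X,\mu X)+\Psi_s(X_s).
\]

\emph{Step 2: Martingale increments.} Let $(t_m)$ be a uniform partition of $[s_0,s_1]$ with mesh $\delta$, and put
\[
Z_m=\Psi_{t_m}\big(X_{t_{m-1}}+\sqrt2\sigma(W_{t_m}-W_{t_{m-1}})\big).
\]
By Step 1, $\Ex[\Gamma\mid\F_{t_m}]$ is the sum of $Z_m$, an $\F_{t_{m-1}}$-measurable variable, and an error. The error comes from the integrals of $\rho\Phi$ and of the controls over $[t_{m-1},t_m]$. By stationarity and the Lipschitz bound for $\Psi$, its second moment is $O(\delta^2)$ for fixed $\mu$, $\rho$ and $\Phi$. The orthogonality of martingale increments and Minkowski's inequality yield
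\begin{equation}\label{mart}
\Ex\big|\Ex[\Gamma\mid\F_{s_1}]-\Ex[\Gamma\mid\F_{s_0}]\big|^2=\lim_{\delta\to0}\sum_m\Ex\Var(Z_m\mid\F_{t_{m-1}}).
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{poly} and the Cauchy--Schwarz inequality,
\[
|\Psi_s(x+h)-\Psi_s(x)|^2\le C\kappa(s)\sum_i|h^i|^2,\qquad\kappa(s):=\int_{t>s}\rho^2\,(1+t-s)^{-\gamma}e^{-\gamma\mu(t-s)}.
\]
The Gaussian Poincar\'e inequality gives $\Var(Z_m\mid\F_{t_{m-1}})\le C\delta\kappa(t_m)$. It is applied first with the noise restricted to finitely many sites, and the Lipschitz bound for $|\cdot|_*$ then removes the restriction. The function $\kappa$ is continuous. Letting $s_0\to-\infty$ and $s_1\to\infty$ in \eqref{mart}, we get
\[
\Var\Gamma\le C\int_\R\kappa(s)\,ds=C\int\rho^2\,\int_0^\infty(1+r)^{-\gamma}e^{-\gamma\mu r}dr\le C\mu^{\gamma-1}\int\rho^2.\qedhere
\]
\end{proof}

Apply the proposition to the real and imaginary parts of $\rho(z)=e^{\mathrm i\theta\cdot z}\mathbf 1_{Q_r}(z)$. The spectral measure of $\Phi(\D X,\mu X)$ then gives mass at most $C\mu^{\gamma-1}r^{-n-1}$ to every ball of radius $c/r$. It therefore has a density bounded by $C\mu^{\gamma-1}$.

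This applies to $q^\mu_P$, $\D X$ and $\mu X$. Since $X-R$ is a perturbation, $|\theta|^2m_{X-R}\le Cm_{\D X-\D R}$. Also, $m_R$ and $m_{\D R}$ have densities bounded by $C/(1+\theta_0^2)$. We conclude that
\begin{equation}\label{spec}
m_{q^\mu_P}\le C\mu^{\gamma-1}d\theta,\qquad m_{X^\mu_P}\le\frac{C\mu^{\gamma-1}}{\mu^2+|\theta|^2}\,d\theta.
\end{equation}

\subsection{Removing the confinement}
The error made by using the confined game at the scale $1/\mu$ is measured by
\[
\mathcal E(P,\mu)=\Ex|\iota P+\D X^\mu_P-\Xi_P|^2+\mu^2\big(1+\Ex|X^\mu_P|^2+\|q^\mu_P\|_{-1,\mu}^2\big).
\]

\begin{proposition}\label{prop:corr}
Let $\beta=2$ if $n\ge2$ and $\beta=1+\gamma$ if $n=1$. For $\mu_j=2^{-j}$, $j\ge0$, we have $\mathcal E(P,\mu_j)\le C\mu_j^\beta$. If $n\ge2$, then $X^{\mu_j}_P$ converges in $L^2$.
\end{proposition}

\begin{proof}
Write $X_j$ and $q_j$ for the fields with mass $\mu_j$, and let $n_*=\min\{n,2\}$. The difference $\phi_j=X_{j+1}-X_j$ is a stationary perturbation. Using it in the two equations \eqref{stat} gives
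\[
\Ex[(q_{j+1}-q_j)\cdot\D\phi_j]+\tfrac14\mu_j^2\,\Ex|\phi_j|^2=\tfrac34\mu_j^2\,\Ex[X_j\cdot\phi_j].
\]
By monotonicity, \eqref{dual} and \eqref{spec},
\begin{equation}\label{dyad}
\Ex\big[|\D\phi_j|^2+\mu_j^2|\phi_j|^2\big]\le C\mu_j^4\|X_j\|_{-1,\mu_j}^2\le C\mu_j^{3+\gamma}\int\frac{d\theta}{(\mu_j^2+|\theta|^2)^2}\le C\mu_j^{n_*+\gamma}.
\end{equation}
Indeed, the integral is at most $C\mu_j^{-2}$ if $n=1$. If $n\ge2$, keeping only three coordinates of $\theta$ in the denominator bounds it by $C\mu_j^{-1}$.

Summing $\|\D\phi_j\|_{L^2}$ over $j\ge J$ and using \eqref{lim}, we get $\Ex|\iota P+\D X_J-\Xi_P|^2\le C\mu_J^{n_*+\gamma}$. If $n\ge2$, then $\Ex|\phi_j|^2\le C\mu_j^\gamma$, so $X_J$ converges and $\Ex|X_J|^2\le C$. If $n=1$, then $\Ex|\phi_j|^2\le C\mu_j^{\gamma-1}$, so $\Ex|X_J|^2\le C\mu_J^{\gamma-1}$.

For the flux, write $q_J=\sum_{j=0}^J\zeta_j$, with $\zeta_0=q_0$ and $\zeta_j=q_j-q_{j-1}$. By \eqref{dyad} and \eqref{spec}, $\Var\zeta_j\le C\mu_j^{n_*+\gamma}$ and $m_{\zeta_j}\le C\mu_j^{\gamma-1}d\theta$. We use the first bound where $|\theta|>\mu_j$ and the second elsewhere:
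\[
\|\zeta_j\|_{-1,\mu_J}^2\le C\mu_j^{n_*+\gamma-2}+C\mu_j^{\gamma-1}\int_{|\theta|\le\mu_j}\frac{d\theta}{\mu_J^2+|\theta|^2}\le
\begin{cases}C\mu_j^\gamma,&n\ge2,\\ C(1+J-j)\mu_j^{\gamma-1},&n=1.\end{cases}
\]
Summing the square roots gives $\|q_J\|_{-1,\mu_J}^2\le C\mu_J^{\beta-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coh}}\label{s54}
For (i), take $\chi_P=\lim_jX^{\mu_j}_P$ and use \eqref{lim}. Now let $n=1$. Comparing $X$ with $X_P^{\mu_j}$ gives $\Var(X^i_t-X^0_t)\le C(i^2\mu_j^\beta+\mu_j^{\beta-2})$. Choosing $\mu_j$ comparable to $1/i$ proves the upper bound in (ii).

For the lower bound we use a logarithmic cutoff, as in arguments of Mermin--Wagner type. Choose $v\in\R^d$ such that $b=\sigma v$ is a unit vector. For integers $r\ge1$ and $K\ge3$, put
\[
\Theta_r(x)=\frac1r\sum_{i=1}^rb\cdot(x^i-x^{i+Kr}),\qquad\varphi(z)=\min\Big\{1,\frac{\log_+(Kr/|z|)}{\log K}\Big\}.
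\]

\emph{Step 1: Every scale contributes.} The function $\D\varphi$ is supported in $\{|z|\le Kr+C\}$, and $|\D\varphi(z)|\le C/(\max\{|z|,r\}\log K)$. If $\mu$ is small in terms of $K$ and $r$, it follows that
\[
\int_\GG|\D\varphi|^2+\mu^2\varphi^2\le\frac C{\log K}.
\]
Let $h^i=\varphi(0,i)$, so that $\Theta_r(hb)=1$ and $|h|^2:=\sum_i|h^i|^2\le2Kr$. For $a>0$, apply \eqref{stab} with $w=1$ and $H(t,i)=a\varphi(t-s,i)b$. The perturbation $\phi=X^{s,x+ahb}-X^{s,x}$ then satisfies, for $0\le t-s\le2r$,
\[
\Ex|\Theta_r(\phi_t)-a|\le2\Big(\Ex\int|\partial_t\phi|^2\Big)^{1/2}\le\frac{Ca}{\sqrt{\log K}}.
\]
We fix $K$, independently of $r$, so that the right side is at most $a/2$.

The variable $\Gamma=\frac1r\int_0^r\Theta_r(X^\mu_P(t,\cdot))\,dt$ has the form considered in Proposition~\ref{prop:var}. We have shown that $\Psi_s(x+ahb)-\Psi_s(x)\ge a/2$ for all $x$, all $a>0$ and all $s\in[-r,0]$. Condition on $\F_{t_{m-1}}$ and on the components of $W_{t_m}-W_{t_{m-1}}$ orthogonal to $hv$. Then $Z_m$ is a function of a standard Gaussian variable, with slope at least $\sqrt{2\delta}/(2|h||v|)$. Its variance is at least the square of this slope.

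Thus \eqref{mart} on $[-r,0]$ gives $\Var\Gamma\ge r/(2|h|^2|v|^2)\ge c$. By Jensen's inequality and stationarity, $\Var\Theta_r(X^\mu_P(t,\cdot))\ge c$. Since $\Theta_r$ is a finite combination of spatial differences, \eqref{lim} gives
\[
\Var\Theta_r(X_t)\ge c\qquad\text{for all }r\ge1.
\]

\emph{Step 2: Summing over scales.} Let $\nu$ be the spectral measure on $[-\pi,\pi)$ of the stationary sequence $b\cdot(X^{i+1}_t-X^i_t)$, after centering. The Fourier multiplier of $\Theta_r$ is bounded by $C\min\{r|\theta|,(r|\theta|)^{-1}\}$. Summing Step 1 over the powers of two $r\le m$, we obtain
\[
c\log m\le\sum_r\Var\Theta_r(X_t)\le C\int\min\{m^2,\theta^{-2}\}\,\nu(d\theta).
\]
Since $\frac1m\sum_{j=1}^m|e^{\mathrm ij\theta}-1|^2\ge c\min\{m^2\theta^2,1\}$ on $[-\pi,\pi]$, the last integral is at most $\frac Cm\sum_{j=1}^m\Var(X^j_t-X^0_t)$.\qed

\section{Turnpike estimates and the hydrodynamic limit}\label{s6}

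\subsection{A local estimate for the flux}
For a cube $Q\subset\R^{1+n}$ with side $\ell_Q$, let $Q^*$ be the concentric cube with side $\frac65\ell_Q$. A \emph{cutoff for $Q$} is a smooth function $\eta$, supported in the concentric cube with side $\frac{11}{10}\ell_Q$, such that $|D^m\eta|\le C\ell_Q^{-m}$ for $m\le2$. We fix $r_0\ge1$ so large that, when $\ell_Q\ge r_0$, the bounded lattice shifts used below keep this support inside $Q^*$. Lattice fields are integrated over $Q^*\cap\GG$.

\begin{lemma}\label{lem:flux}
Let $\ell_Q\ge r_0$ and $\mu=1/\ell_Q$, and let $\eta$ be a cutoff for $Q$. Put $\tilde q=q^\mu_P-\Ex q^\mu_P$. For every perturbation $\phi$,
\[
\Big|\Ex\int\eta\,\tilde q\cdot\D\phi\Big|\le C\big(|Q|\,\mathcal E(P,\mu)\big)^{1/2}\Big(\Ex\int_{Q^*}|\D\phi|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\Omega\times Q^*)$. Let $\psi$ be $\phi$ minus its spatial average over $Q^*$ at the \emph{initial} time of $Q^*$. With this choice $\eta\psi$ is adapted, and hence is a test function. The discrete Poincar\'e inequality in space and an integration in time give $\mu\|\psi\|\le C\|\D\phi\|$. By \eqref{prod} and \eqref{conf},
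\[
\Ex\int\eta\,\tilde q\cdot\D\phi=-\mu^2\,\Ex\int X^\mu_P\cdot\eta\psi-\Ex\int\tilde q\cdot h,\qquad h:=[\eta,\psi].
\]
The first term is bounded by $C(|Q|\mu^2\Ex|X^\mu_P|^2)^{1/2}\|\D\phi\|$.

For the second, define the stationary field $\Sigma=(\mu^2+\D^*\D)^{-1}\tilde q$ componentwise by the spectral theorem. It satisfies $\Ex[|\D\Sigma|^2+\mu^2|\Sigma|^2]\le C\|q^\mu_P\|_{-1,\mu}^2$. Integration by parts, which does not require $\Sigma$ to be adapted, gives
\[
\Ex\int\tilde q\cdot h=\Ex\int\D\Sigma\cdot\D h+\mu^2\Sigma\cdot h.
\]
Finally, $\|\D h\|+\mu\|h\|\le C(\mu\|\D\phi\|+\mu^2\|\psi\|)\le C\mu\|\D\phi\|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s62}
Existence and uniqueness are in Proposition~\ref{prop:weak}. Write $\|\cdot\|$ for the norm of $L^2(\Omega\times\GG_M)$, and set
\[
\delta_M^2=M^{n+1}\e_M,\qquad\Xi(z)=\Xi_{P(z)}(z),\qquad\hat A(P)=\Ex A(\Xi_P).
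\]
Note that $M^n\le\delta_M^2$. Let $\ell$ be a power of two within a factor $2$ of $M^{1/2}$ if $n\ge2$, and of $M^{2/3}$ if $n=1$.

\smallskip
\emph{Step 1: Partition.} Take a Whitney decomposition of $\mathcal O=(0,T)\times(0,M)^n$, that is, a partition into dyadic cubes whose distance to $\partial\mathcal O$ lies between one and four diameters \cite[Chapter VI]{St}. Subdivide the cubes with side larger than $\ell$ into cubes with side $\ell$. Adjacent cubes have comparable sides, and the cubes $Q^*$ lie in $\mathcal O$ with bounded overlap. Hence there is a partition of unity formed by nonnegative cutoffs $\eta_Q$.

Discard the cubes with $\ell_Q<r_0$, and let $\eta=\sum_Q\eta_Q$ be the remaining sum. Then $1-\eta$ is supported within a bounded distance of $\partial\mathcal O$, in a layer of measure at most $CM^n$. On the remaining cubes, the operators $\D$ of $\Lambda_M$ and of $\Z^n$ agree.

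Let $P_Q$ be the average of $D\tilde u$ over $Q$. Let $X_Q$, $\tilde q_Q$ and $\mathcal E_Q$ be the objects of Lemma~\ref{lem:flux} with slope $P_Q$ and mass $1/\ell_Q$. For $z\in Q$ we have $\ell_Q\ge c\min\{\ell,1+\operatorname{dist}(z,\partial\mathcal O)\}$. Since $\beta>1$, Proposition~\ref{prop:corr} gives
\begin{equation}\label{sum1}
\sum_Q|Q|\,\mathcal E_Q\le C\big(M^n+M^{n+1}\ell^{-\beta}\big)\le C\delta_M^2.
\end{equation}
By Jensen's inequality and the Poincar\'e inequality on $Q^*$,
\begin{equation}\label{sum2}
\sum_Q\int_{\GG_M}\eta_Q|P(z)-P_Q|^2\le C\ell^2\int_{\mathcal O}|D^2\tilde u|^2\le C\ell^2M^{n-1}\le C\delta_M^2.
\end{equation}

\emph{Step 2: An approximate equilibrium.} Define
\[
V=\bar u+R+\sum_Q\eta_Q(X_Q-R)+V',\qquad V'_t=(1-t)_+(X_0-\bar u_0-R_0).
\]
This is a path with $V_0=X_0$ and $V_T=\bar u_T+R_T$. Since $u_0$ is Lipschitz, $\|\D V'\|^2\le CM^n$. By \eqref{prod}, with $P=P(z)$,
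\begin{align*}
\D V-\Xi={}&(\D\bar u-\iota P)+(1-\eta)(\iota P+\D R-\Xi)+\sum_Q\eta_Q(\iota P+\D X_Q-\Xi)\\
&+\sum_Q[\eta_Q,X_Q-R]+\D V'.
\end{align*}
The first term has squared norm at most $CM^{n-1}$ by Lemma~\ref{lem:disc}. The second has bounded second moments and is supported in the boundary layer. For the third, Theorem~\ref{thm:erg} gives
\[
\Ex|\iota P(z)+\D X_Q(z)-\Xi(z)|^2\le C\big(\mathcal E_Q+|P(z)-P_Q|^2\big).
\]
The fourth has squared norm at most $C\sum_Q|Q|\mathcal E_Q$. By \eqref{sum1} and \eqref{sum2},
\begin{equation}\label{e1}
\|\D V-\Xi\|\le C\delta_M.
\end{equation}
Since $A$ is Lipschitz, $A(\Xi(z))$ has bounded variance, and its mean-square distance to $A(\iota P_Q+\D X_Q(z))$ is at most $C(\mathcal E_Q+|P(z)-P_Q|^2)$. The same bounds therefore give
\begin{equation}\label{e2}
\Big\|A(\Xi)-\hat A(P)-\sum_Q\eta_Q\tilde q_Q\Big\|\le C\delta_M.
\end{equation}

\emph{Step 3: The residual.} Let $\phi$ be a perturbation with $\phi_0=0$. By \eqref{e1} and \eqref{e2}, replacing $A(\D V)$ in $\mathcal R(V;\phi)$ by $\hat A(P)+\sum_Q\eta_Q\tilde q_Q$ costs at most $C\delta_M\|\D\phi\|$. Lemma~\ref{lem:flux}, the bounded overlap and \eqref{sum1} give
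\[
\sum_Q\Big|\Ex\int\eta_Q\tilde q_Q\cdot\D\phi\Big|\le C\delta_M\|\D\phi\|.
\]
Since $\Ex\sum_i|\phi^i_T|^2\le T\|\D\phi\|^2$, replacing $V_T$ by $\bar u_T$ in the terminal term costs at most $CM^{(n-1)/2}\|\D\phi\|$. What remains is bounded by Lemma~\ref{lem:disc}, applied pathwise. Hence
\[
|\mathcal R(V;\phi)|\le C\delta_M\|\D\phi\|.
\]

\emph{Step 4: States and controls.} Take $\phi=X-V$. By \eqref{weakN} and \eqref{coerc}, $\|\D(X-V)\|\le C\delta_M$. Together with \eqref{e1}, this proves \eqref{m1}. Next,
\[
\frac1N\sum_i\Ex|X^i_t-V^i_t|^2\le\frac TN\|\D(X-V)\|^2\le CM^2\e_M.
\]
Proposition~\ref{prop:corr} gives $\Ex|V^i_t-\bar u^i_t|^2\le C\ell^{2-\beta}\le CM$, and \eqref{m2} follows.

\smallskip
\emph{Step 5: Costs.} Let $c^k(\xi)=f^k(0,\xi')+\mathbf 1_{k=0}L(\xi_0)$ and $\lambda^k(P)=\Ex c^k(\Xi_P)$. The running cost of player $i$ is $\sum_kc^k(\D X(t,i-k))$, and $\lambda=\sum_k\lambda^k$. We have
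\[
|c^k(\xi)-c^k(\tilde\xi)|\le C(1+|\xi|+|\tilde\xi|)|\xi-\tilde\xi|,
\]
and the same bound holds for $\lambda^k$ and for $g(y,\cdot)$. Also $\|\Xi\|^2+\|P\|^2\le CNT$.

We replace $\Ex c^k(\D X(t,i-k))$ by $\lambda^k(P^{i-k}_t)$ using \eqref{m1}, and then by $\lambda^k(P^i_t)$ using \eqref{d1}. We replace $\Ex G^i(X_T)$ by $G^i(\bar u_T)$ using \eqref{m2}. By the Cauchy--Schwarz inequality, each replacement produces an absolute error of at most $CNT\e_M^{1/2}$ after summation over $i$. This proves \eqref{m3}.\qed

\subsection{Proof of Theorem~\ref{thm:het}}\label{s63}
The flux $A$ is now a stationary random map, measurable with respect to every $\F_t$. It is uniformly Lipschitz and strongly monotone, and $|A(0)|\le C$. Proposition~\ref{prop:weak}, Lemma~\ref{lem:w}, Subsection~\ref{s51}, Lemma~\ref{lem:flux} and the appendix use only these properties and Proposition~\ref{prop:conf}(i). In the proof of the latter, we no longer subtract $A(\iota P)$. Its moment bound, and the bound for $\Ex|\Xi_P-\iota P|^2$, become $C(1+|P|^2)$. This proves the first assertion and shows that $\mathcal E(P,\mu)\le C(1+|P|^2)$.

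We claim that $\mathcal E(P,\mu)\to0$ as $\mu\to0$, locally uniformly in $P$. For fixed $P$, by \eqref{lim}, only the flux term needs an argument. With $q=A(\Xi_P)$,
\[
\mu^2\|q^\mu_P\|_{-1,\mu}^2\le2\,\Ex|q^\mu_P-q|^2+2\int\frac{\mu^2\,m_q(d\theta)}{\mu^2+|\theta|^2}\longrightarrow2m_q(\{0\}),
\]
and $m_q(\{0\})=0$ by ergodicity. Testing \eqref{stat} with $X^\mu_P-X^\mu_{\tilde P}$ shows that $P\mapsto(\D X^\mu_P,\mu X^\mu_P)\in L^2$ is Lipschitz, uniformly in $\mu$. The same is then true of $\mathcal E(\cdot,\mu)^{1/2}$, which proves the claim.

We now repeat Steps 1--4 of Subsection~\ref{s62}, without \eqref{sum1}. They give
\[
\|\D X-\Xi\|^2+\|\D(X-V)\|^2\le C\delta_M^2+C\int_{\GG_M}(1-\eta)|P(z)|^2+C\sum_Q|Q|\,\mathcal E_Q.
\]
The first two terms are $o(M^{n+1})$, because $Du\in L^2$.

For the last term, fix $K$ and $\ell_0$. The cubes with $|P_Q|>K$ or $\ell_Q<\ell_0$ fill a fraction at most $C(K^{-2}+\ell_0/M)$ of $\mathcal O$, for large $M$. Their contribution is at most the integral of $C(1+|D\tilde u|^2)$ over their union. The other cubes contribute at most $CM^{n+1}\sup\{\mathcal E(P,\mu):|P|\le K,\ \mu\le1/\ell_0\}$. We let $M$, then $\ell_0$, then $K$ tend to infinity. By the claim and the absolute continuity of $\int|Du|^2$, the sum is $o(M^{n+1})$.

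Finally, $\|X-V\|\le T\|\D(X-V)\|$ and $\|V-\bar u\|^2\le C\ell^2M^{n+1}$. Hence $\|X-\bar u\|^2=o(M^{n+3})$.\qed

\appendix
\section{Technical proofs}\label{app}

A weak solution of \eqref{pde} is a function $u\in H^1$ with $u(0,\cdot)=u_0$ such that
\begin{equation}\label{weakM}
\int_0^\tau\!\!\int_{\T^n}\bar A(Du)\cdot D\varphi+\int_{\T^n}D_xg(y,u(\tau,y))\cdot\varphi(\tau,y)\,dy=0
\end{equation}
for all $\varphi\in H^1$ with $\varphi(0,\cdot)=0$.

\begin{lemma}\label{lem:H2}
Problem \eqref{pde} has a unique weak solution, and it belongs to $H^2((0,\tau)\times\T^n)$.
\end{lemma}

\begin{proof}
Zarantonello's theorem, applied to $u-u_0$, gives existence and uniqueness. For $h\in\R^n$, let $u^h(t,y)=u(t,y+h)$ and $\varphi=(u^h-u)-(u^h_0-u_0)$. By (A3),
\[
\big(D_xg(y+h,u^h)-D_xg(y,u)\big)\cdot\varphi\ge-C|h||\varphi|,\qquad|D(u^h-u)-D\varphi|\le C|h|.
\]
Subtract the equations for $u^h$ and $u$, and test with $\varphi$. Since $\|\varphi(\tau,\cdot)\|_{L^2}\le C\|D\varphi\|_{L^2}$, we get $\|D\varphi\|_{L^2}\le C|h|$. Thus $D_yDu\in L^2$.

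It follows that $D_y[\bar A(Du)]\in L^2$, and the equation then gives $\partial_t[\bar A_0(Du)]\in L^2$. Strong monotonicity in the first column implies
\[
|P_0-\tilde P_0|\le C\big(|\bar A_0(P)-\bar A_0(\tilde P)|+|P'-\tilde P'|\big).
\]
Applying this to difference quotients in time shows that $\partial_t^2u\in L^2$.
\end{proof}

\begin{lemma}\label{lem:disc}
For each fixed $j\in\Z^n$,
\begin{equation}\label{d1}
\int_{\GG_M}|\D\bar u-\iota P|^2+|P(t,i+j)-P(t,i)|^2\le C_jM^{n-1}.
\end{equation}
For every deterministic perturbation $\phi$ on $\GG_M$ with $\phi_0=0$,
\[
\Big|\int_{\GG_M}\hat A(P)\cdot\D\phi+\sum_iD_xg(i/M,\bar u^i_T/M)\cdot\phi^i_T\Big|\le CM^{(n-1)/2}\|\D\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For fixed $r$, the Poincar\'e inequality in $y$ gives
\begin{equation}\label{d2}
\int_{\GG_M}\int_{|y-i|\le r}|D\tilde u(t,y)-P(t,i)|^2dy\le C_r\int_{\mathcal O}|D^2\tilde u|^2\le C_rM^{n-1}.
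\end{equation}
We have $\D_0\bar u=P_0$. For $k\in S'$, $\D_k\bar u(t,i)$ is an average of $D_y\tilde u(t,\cdot)k$ against a bounded probability density supported near $i$. Hence \eqref{d2} implies \eqref{d1}.

Write each $\D_k\phi$, $k\in S'$, as a sum of unit increments along a lattice path from $0$ to $k$, and shift the summation index. By \eqref{d1} and $\bar A=\iota^\top\hat A$,
\begin{equation}\label{d3}
\int_{\GG_M}\hat A(P)\cdot\D\phi=\int_{\GG_M}\bar A(P)\cdot(\partial_t\phi,\D_{e_1}\phi,\dots,\D_{e_n}\phi)+O\big(M^{(n-1)/2}\|\D\phi\|_{L^2}\big).
\end{equation}
Let $\tilde\phi(t,y)=\sum_i\phi^i_t\vartheta(y-i)$ be the periodic interpolation with $\vartheta(y)=\prod_m(1-|y_m|)_+$. Then $\partial_{y_m}\tilde\phi=\sum_i\D_{e_m}\phi(t,i)\,\vartheta_m(y-i)$, where $\vartheta_m$ is, like $\vartheta$, a bounded probability density with compact support. By \eqref{d2}, the main term in \eqref{d3} equals $\int_{\mathcal O}\bar A(D\tilde u)\cdot D\tilde\phi$, up to an error of the same order. By \eqref{weakM} and scaling, this integral equals
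\[
-\int_{(0,M)^n}D_xg\big(y/M,\tilde u(T,y)/M\big)\cdot\tilde\phi(T,y)\,dy.
\]
The trace theorem gives $\int|D_y\tilde u(T,y)|^2dy\le CM^n$. By (A3) and the Poincar\'e inequality, the last display therefore differs from $-\sum_iD_xg(i/M,\bar u^i_T/M)\cdot\phi^i_T$ by at most
\[
CM^{n/2-1}\Big(\sum_i|\phi^i_T|^2\Big)^{1/2}\le CM^{(n-1)/2}\|\D\phi\|_{L^2}.\qedhere
\]
\end{proof}

\end{document}
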